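\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\title[A short proof of dynamical approximation]{A short proof of the dynamical
approximation theorem for postsingularly finite entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mukundan, Prochorov and Reinke that a
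postsingularly finite entire map is a locally uniform limit of postcritically
finite polynomials with the same postsingular portrait. We truncate the Riemann
surface of the map to obtain polynomials with the right critical values, and then
restore the orbit relations by a small quasiconformal deformation. The proof uses
neither Thurston maps nor Teichm\"uller spaces, and it applies to any finite set
of orbit relations of any entire map of finite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An entire map is the limit of its Taylor polynomials, but these say little about
its dynamics. They may acquire more and more critical values, whose orbits we do
not control. For a map of \textit{finite type} (one with finitely many singular
values), it is natural to ask for something better. Can it be approximated by
polynomials that have just as many singular values and move them in the same way?

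The model case is the convergence of $\lambda(1+z/n)^n$ to $\lambda e^z$, whose
dynamical consequences were studied in \cite{BDH}. For \textit{postsingularly
finite} maps, where the singular values also have finite orbits, the question was
answered by Mukundan \cite{Muk} in the exponential family and by Mukundan,
Prochorov and Reinke \cite{MPR} in general. More recently, Drach and Dudko
\cite{DD} used a priori bounds to approximate certain maps of finite order without
asymptotic values, whose postsingular sets may be infinite. As far as we know,
\cite{MPR} contains the only previous proof for all postsingularly finite maps.

That proof goes through Thurston theory. It encodes maps by planar graphs and
builds topological polynomials that converge to the given map in a combinatorial
sense. It then shows that their pullback maps on Teichm\"uller space converge, and
finds fixed points by contraction. Finally, a separate convergence criterion for
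entire maps leads from the fixed points back to polynomials. Here we work with
holomorphic maps from the start, which makes most of these stages unnecessary.

\subsection{Main results.}
We reprove the principal result of \cite{MPR}.

\begin{maintheorem}
Every postsingularly finite entire map $g$ is the locally uniform limit of a
sequence of postcritically finite polynomials $g_n$, each of which has the same
postsingular portrait as $g$.
\end{maintheorem}

Portraits are recalled in Definition~\ref{def:portrait}. We obtain the Main
Theorem as a special case of Theorem~\ref{thm:main}, in which $g$ need only be of
finite type. For transcendental $g$ the proof has two steps.
\begin{enumerate}
\item We keep the finitely many sheets of $g$ that meet the disk
$\D_n=\{|z|<n\}$ and close them up. This gives a polynomial $p_n$ with the same
singular values as $g$, such that $g=p_n\circ\iota_n$ on $\D_n$ for a univalent
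map $\iota_n$ (Proposition~\ref{prop:truncation}).
\item We deform $p_n$ by a small Beltrami coefficient. The orbit relations that we
want become finitely many equations in this coefficient. As $n\to\infty$ they
converge to the corresponding equations for $g$, whose linearization at the
solution $0$ is surjective (Lemma~\ref{lem:onto}). So they have small solutions.
\end{enumerate}
Besides classical function theory and plane topology, we use only the measurable
Riemann mapping theorem with parameters and Brouwer's fixed point theorem. The
second main theorem of \cite{MPR}, on the convergence of pullback maps, serves
there as a step towards the first. We neither use nor reprove it.

Several ideas come from earlier work. The plan of truncating and then correcting
is that of \cite{MPR}, as is the comparison of two pullbacks by a map that is
univalent on a large disk. Approximation by finitely sheeted surfaces goes back to
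Nevanlinna \cite{Nev}. Eremenko \cite[\S5]{Ere} combines finite subtrees with
normal families of univalent maps to approximate certain meromorphic functions
with three singular values. Lemma~\ref{lem:onto} is a dual form of Thurston's
contraction principle \cite{DH}, in the spirit of Epstein's infinitesimal rigidity
\cite{Eps}. Transcendental versions appear in \cite{HSS,Ast,vS}, and our proof
ends in the same way as that of the pushforward lemma in \cite{vS}. Bishop and
Lazebnik \cite{BL} also use a fixed point theorem together with quasiconformal
maps to prescribe postsingular dynamics.

The simplification comes from deforming actual polynomials, and from asking only
for surjectivity on the space of all Beltrami coefficients. We then need no
isotopy classes, no pushforward operator and no contraction estimate, and the
convergence $g_n\to g$ follows from the maximum principle.

\subsection{Organization of the paper.}
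Section~\ref{sec:background} fixes notation and states the classical tools.
Section~\ref{sec:polynomials} carries out the first step, and
Section~\ref{sec:dynamics} carries out the second and proves the Main Theorem.

\section{Background}\label{sec:background}

\subsection{Notation and basic concepts}
We write $\D_R=\{z\in\C:|z|<R\}$, and $\deg(g,z)$ for the local degree of $g$ at
$z$. Integrals are taken over $\C$ with respect to area, and $\|\cdot\|$ is the
norm of $L^\infty=L^\infty(\C)$.

Let $g$ be a non-constant entire map. A point is a \textit{regular value} of $g$
if it has a neighbourhood $U$ such that $g$ maps every component of $g^{-1}(U)$
homeomorphically onto $U$. The remaining points form the set $S_g$ of
\textit{singular values}, so $g$ is a covering over $\C\setminus S_g$. For a
polynomial, $S_g$ is the set of critical values. The map $g$ is \textit{of finite
type} if $S_g$ is finite. It is \textit{postsingularly finite} (for polynomials,
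\textit{postcritically finite}) if the set $P_g:=\bigcup_{k\ge0}g^{\circ k}(S_g)$
is finite.

\begin{definition}\label{def:portrait}
Two postsingularly finite entire maps $g$ and $h$ have \textit{the same
postsingular portrait} if there is a bijection $\varphi\colon P_g\to P_h$ such
that $\varphi(S_g)=S_h$ and, for all $a\in P_g$,
\[
h(\varphi(a))=\varphi(g(a)),\qquad \deg(h,\varphi(a))=\deg(g,a).
\]
\end{definition}

\subsection{Univalent and quasiconformal maps}
The first tool is a standard consequence of Koebe's growth theorem.

\begin{lemma}\label{lem:koebe}
Let $h_n\colon\D_{R_n}\to\C$ be univalent maps fixing $0$ and $1$, where
$R_n\to\infty$. Then $h_n\to\id$ locally uniformly on $\C$.
\end{lemma}

\begin{proof}
The maps $k_n:=h_n/h_n'(0)$ satisfy $|k_n(z)|\le|z|(1-|z|/R_n)^{-2}$. So they form
a normal family on each disk, and every limit $k$ is entire with $|k(z)|\le|z|$ and
$k'(0)=1$. By Liouville's theorem $k=\id$. Hence $k_n\to\id$, and
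$h_n=k_n/k_n(1)\to\id$.
\end{proof}

The second is the measurable Riemann mapping theorem with parameters; see
\cite{AB} and \cite[Chapters III and V]{Ahl}. For $a\in\C\setminus\{0,1\}$ put
\[
q_a(z):=-\frac1\pi\,\frac{a(a-1)}{z(z-1)(z-a)}.
\]
This function is integrable, since its poles are simple and it is $O(|z|^{-3})$ at
infinity.

\begin{theorem}[Ahlfors--Bers]\label{thm:AB}
For each $\mu\in L^\infty$ with $\|\mu\|<1$ there is a unique quasiconformal
homeomorphism $w^\mu\colon\C\to\C$ that has Beltrami coefficient $\mu$ and fixes
$0$ and $1$. Moreover:
\begin{enumerate}
\item\label{it:bounded} the maps $w^\mu$ with $\|\mu\|\le1/2$, and their inverses,
are uniformly bounded on every compact set;
\item\label{it:variation} as $\mu$ ranges over the open unit ball of a
finite-dimensional subspace of $L^\infty$, the value $w^\mu(z)$ is continuous in
$(\mu,z)$ and holomorphic in $\mu$, and for $a\ne0,1$,
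\[
w^\mu(a)=a+\int q_a\,\mu+O(\|\mu\|^2)\qquad\text{as }\mu\to0.
\]
\end{enumerate}
\end{theorem}

For a non-constant holomorphic map $f$, set $f^*\mu:=(\mu\circ f)\,\overline{f'}/f'$.
This is linear in $\mu$, has norm at most $\|\mu\|$, and satisfies
$(f\circ h)^*\mu=h^*(f^*\mu)$. When $\|\mu\|<1$, it is the Beltrami coefficient of
$w^\mu\circ f$. By Weyl's lemma, if a quasiconformal homeomorphism $u$ has the same
Beltrami coefficient as $w^\mu\circ f$, then $w^\mu\circ f\circ u^{-1}$ is
holomorphic.

\section{Polynomial approximations}\label{sec:polynomials}

This section involves no dynamics. We fix a transcendental entire map $g$ of
finite type and write $S:=S_g$. We describe $g$ by permutations of its sheets, and
then restrict these permutations to a finite set.

\subsection{Sheets}\label{subsec:sheets}
Choose pairwise disjoint parallel closed rays $L_s$, $s\in S$, with $L_s$ starting
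at $s$. Their complement $\Omega$ is a simply connected domain.

Let $\pi=(\pi_s)_{s\in S}$ be a family of permutations of a set $X$. By a
\textit{cycle} of $\pi_s$ we mean any of its orbits, finite or infinite. Take one
copy of $\Omega$, called a \textit{sheet}, for each $x\in X$. Glue the right bank
of $L_s\setminus\{s\}$ in the sheet $x$ to the left bank in the sheet $\pi_s(x)$,
and add one point above $s$ for each finite cycle of $\pi_s$. The result is a
Riemann surface $Y(X,\pi)$, possibly disconnected, with a holomorphic projection
to $\C$. The local degree at an added point is the length of its cycle.

The map $g\colon\C\to\C$ is itself such a projection. Its sheets are the
components of $g^{-1}(\Omega)$, and $\pi_s$ records the effect of crossing $L_s$.
Since $g$ is a covering over $\C\setminus S$, only the points above $S$ need
checking. The cycles of $\pi_s$ correspond to the components of the preimage of a
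small punctured disk about $s$, and each point of $g^{-1}(s)$ gives a finite
cycle. Conversely, the component given by a finite cycle is conformally a
punctured disk. Its inclusion into $\C$ is injective, so it extends across the
puncture with a value in $\C\cup\{\infty\}$. This value is finite because $g$ is
unbounded near $\infty$, and so it lies in $g^{-1}(s)$.

From now on $(X,\pi)$ denotes the data of $g$. No $\pi_s$ is the identity, since
otherwise $s$ would be a regular value.

Let $T(X,\pi)$ be the bipartite graph whose vertices are the sheets $x\in X$ and
the pairs $(s,C)$, where $C$ is a cycle of $\pi_s$, with an edge from $x$ to
$(s,C)$ whenever $x\in C$. We use the same notation for other families of
permutations. If the surface is connected, then so is the graph.

\begin{lemma}\label{lem:tree}
The graph $T(X,\pi)$ has no circuits.
\end{lemma}

\begin{proof}
Enclose the rays $L_s$ in open half-strips $H_s$ with disjoint closures. The curve
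$\partial H_s$ has one lift $\ell_{x,s}$ in each sheet $x$. These lifts cut $\C$
into regions: a copy of $\C\setminus\bigcup_s\overline{H_s}$ in each sheet, and a
component of $g^{-1}(H_s)$ for each cycle of $\pi_s$. The lift $\ell_{x,s}$ lies
between the region of $x$ and the region of the cycle of $\pi_s$ containing $x$.
Thus a circuit in $T(X,\pi)$ would give a closed path in $\C$ that crosses some
$\ell_{x,s}$ exactly once. This is impossible, because $\ell_{x,s}$ tends to
$\infty$ at both ends, so that $\ell_{x,s}\cup\{\infty\}$ is a Jordan curve.
\end{proof}

\subsection{Truncation}
We now replace $g$ by a polynomial without changing the part of its Riemann
surface that corresponds to a given disk.

\begin{proposition}\label{prop:truncation}
For every sufficiently large $R$ there are a polynomial $p$ with $S_p=S_g$ and a
univalent map $\iota\colon\D_R\to\C$ such that $p\circ\iota=g$ on $\D_R$.
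\end{proposition}

\begin{proof}
Let $X'\subset X$ be the set of sheets that meet $\D_R$. It is finite, because
every point of $\overline{\D_R}$ has a neighbourhood meeting only finitely many
sheets. For each cycle $C$ of $\pi_s$ that meets $X'$, list the elements of
$C\cap X'$ in the order in which $\pi_s$ visits them. Send each to the next, and
the last to the first. This defines a permutation $\pi_s'$ of $X'$ whose cycles
are the non-empty sets $C\cap X'$, and
\begin{equation}\label{eq:agree}
\pi'_s(x)=\pi_s(x)\quad\text{whenever $x$ and $\pi_s(x)$ both lie in $X'$.}
\end{equation}
If $R$ is large, then no $\pi'_s$ is the identity. Put $Y':=Y(X',\pi')$, and let
$p\colon Y'\to\C$ be the projection.

A point of $\D_R$ lies in a sheet, or on the seam between sheets $x$ and
$\pi_s(x)$, or at the centre of a finite cycle of sheets. Since $\D_R$ is open,
all the sheets involved belong to $X'$. By \eqref{eq:agree}, the same sheet, seam
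or cycle is present in $Y'$. Sending each point to its copy therefore defines a
holomorphic injection $\iota\colon\D_R\to Y'$ with $p\circ\iota=g$.

The connected set $\iota(\D_R)$ meets every sheet of $Y'$, so $Y'$ is connected.
Hence $T(X',\pi')$ is connected. It is also a subgraph of $T(X,\pi)$, via
$C\cap X'\mapsto C$, so it is a tree by Lemma~\ref{lem:tree}. Let $d:=|X'|$, and
let $c$ be the total number of cycles of the permutations $\pi'_s$. The tree has
$d+c$ vertices and $d|S|$ edges, so the Euler characteristic of $Y'$ is
\[
\chi(Y')=d\,\chi(\C\setminus S)+c=d+c-d|S|=1.
\]
Filling in the $k\ge1$ punctures of $Y'$ above $\infty$ gives a compact Riemann
surface, whose genus $\gamma$ satisfies $2-2\gamma-k=1$. Thus $\gamma=0$ and
$k=1$, so we may identify $Y'$ with $\C$, and $p$ becomes a polynomial. Its
critical values are the points $s\in S$ with $\pi'_s\ne\id$, that is, all points
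of $S$.
\end{proof}

\begin{example}
For $g(z)=e^z$ we have $S=\{0\}$, $X=\Z$ and $\pi_0(x)=x+1$. The set $X'$ consists
of $d$ consecutive strips. Up to an affine change of coordinate,
$p(z)=(1+z/d)^d$ and $\iota(z)=d(e^{z/d}-1)$.
\end{example}

\section{Approximations of postsingularly finite entire maps}\label{sec:dynamics}

The polynomials of Proposition~\ref{prop:truncation} have the right critical
values, but these need not have the right orbits. In this section we correct the
orbits, starting with the linearized problem.

\subsection{Transversality}

\begin{lemma}\label{lem:onto}
Let $g$ be a transcendental entire map and let $B\subset\C\setminus\{0,1\}$ be
finite. Then the linear map
\[
\Lambda\colon L^\infty\to\C^B,\qquad
\Lambda(\mu):=\Big(\int q_a\,(g^*\mu-\mu)\Big)_{a\in B},
\]
is surjective.
\end{lemma}

\begin{proof}
Otherwise some non-trivial linear combination $q$ of the functions $q_a$,
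$a\in B$, satisfies $\int q\,g^*\mu=\int q\,\mu$ for all $\mu\in L^\infty$. The
function $q$ is rational and integrable. It is not identically zero, since only
$q_a$ has a pole at $a$.

Take $\mu:=\overline q/|q|$. Then $g^*\mu=\overline Q/|Q|$, where
$Q:=(q\circ g)(g')^2$, and so
\[
\int q\,\frac{\overline Q}{|Q|}=\int|q|.
\]
The integrand on the left has modulus $|q|$, so it equals $|q|$ almost everywhere.
Hence the meromorphic function $Q/q$ is positive almost everywhere, and by the
open mapping theorem it is constant. In particular, $Q$ is integrable. But by
Picard's theorem $g$ takes every value, with at most one exception, infinitely
often. The substitution $w=g(z)$ then gives the contradiction
\[
\int|Q|=\int\#g^{-1}(w)\,|q(w)|=\infty.\qedhere
\]
\end{proof}

\subsection{Dynamical approximations}
We can now prove the following stronger form of the Main Theorem.

\begin{theorem}\label{thm:main}
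Let $g$ be a transcendental entire map of finite type and let $A\subset\C$ be
finite. Then there are polynomials $g_n$ and quasiconformal homeomorphisms
$\varphi_n\colon\C\to\C$ such that
\begin{enumerate}
\item\label{it:sing} $S_{g_n}=\varphi_n(S_g)$;
\item\label{it:orbit} $g_n(\varphi_n(a))=\varphi_n(g(a))$ and
$\deg(g_n,\varphi_n(a))=\deg(g,a)$ for all $a\in A$;
\item\label{it:conv} $g_n\to g$ and $\varphi_n\to\id$ locally uniformly on $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enlarging $A$, we assume that $0,1\in A$ and that $B:=A\setminus\{0,1\}$ is not
empty. It suffices to construct $g_n$ and $\varphi_n$ for large $n$, so we assume
that $A\subset\D_n$. Proposition~\ref{prop:truncation} gives polynomials $p_n$
with $S_{p_n}=S_g$ and univalent maps $\iota_n\colon\D_n\to\C$ with
$p_n\circ\iota_n=g$. After an affine change of coordinate in the domain of $p_n$,
the map $\iota_n$ fixes $0$ and $1$.

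For $\|\mu\|\le1/2$ define
\[
\psi_\mu:=w^{g^*\mu},\qquad
\psi_{n,\mu}:=w^{p_n^*\mu}\circ\iota_n,\qquad
p_{n,\mu}:=w^\mu\circ p_n\circ\big(w^{p_n^*\mu}\big)^{-1}.
\]
The map $p_{n,\mu}$ is entire and has finite degree, so it is a polynomial. Its
set of critical values is $w^\mu(S_g)$, and
\begin{equation}\label{eq:key}
p_{n,\mu}\circ\psi_{n,\mu}=w^\mu\circ g\qquad\text{on }\D_n.
\end{equation}
We shall choose $\mu$ so that $\psi_{n,\mu}$ and $w^\mu$ agree on $A$.

\begin{claim1}
As $n\to\infty$, we have $\psi_{n,\mu}-\psi_\mu\to0$ uniformly on compact subsets
of $\C$ and uniformly for $\|\mu\|\le1/2$.
\end{claim1}

\begin{proof}[Proof of Claim 1]
It is enough to prove locally uniform convergence along an arbitrary sequence
$(\mu_n)$ with $\|\mu_n\|\le1/2$. On $\D_n$, the map $\psi_{n,\mu_n}$ has Beltrami
coefficient $\iota_n^*p_n^*\mu_n=g^*\mu_n$, the same as $\psi_{\mu_n}$. So
$h_n:=\psi_{n,\mu_n}\circ\psi_{\mu_n}^{-1}$ is univalent on $\psi_{\mu_n}(\D_n)$,
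and it fixes $0$ and $1$. By Theorem~\ref{thm:AB}(\ref{it:bounded}), these domains
contain any given disk once $n$ is large. Thus $h_n\to\id$ by
Lemma~\ref{lem:koebe}. Since the maps $\psi_{\mu_n}$ are uniformly bounded on
compact sets,
$\psi_{n,\mu_n}-\psi_{\mu_n}=(h_n-\id)\circ\psi_{\mu_n}\to0$ locally uniformly.
\end{proof}

\begin{claim2}
There is a sequence $\mu_n\to0$, contained in a finite-dimensional subspace of
$L^\infty$, such that $\psi_{n,\mu_n}=w^{\mu_n}$ on $A$ for all large $n$.
\end{claim2}

\begin{proof}[Proof of Claim 2]
Both maps fix $0$ and $1$, so only the points of $B$ matter. By
Lemma~\ref{lem:onto} there is a linear map $\lambda\mapsto\mu(\lambda)$ from
$\C^B$ to $L^\infty$ with $\Lambda(\mu(\lambda))=\lambda$. On the neighbourhood of
$0$ where $\|\mu(\lambda)\|\le1/2$, put
\[
F(\lambda):=\big(\psi_{\mu(\lambda)}(a)-w^{\mu(\lambda)}(a)\big)_{a\in B},\qquad
F_n(\lambda):=\big(\psi_{n,\mu(\lambda)}(a)-w^{\mu(\lambda)}(a)\big)_{a\in B}.
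\]
By Theorem~\ref{thm:AB}(\ref{it:variation}), these maps are continuous and
\[
F(\lambda)=\Lambda(\mu(\lambda))+O(|\lambda|^2)=\lambda+O(|\lambda|^2).
\]
By Claim 1, $F_n\to F$ uniformly. Hence, for every small $r>0$ and all $n$ large
enough in terms of $r$, the map $\lambda\mapsto\lambda-F_n(\lambda)$ sends the
ball $\{|\lambda|\le r\}$ into itself. By Brouwer's theorem it has a fixed point,
which is a zero of $F_n$. Since $r$ is arbitrarily small, we can choose zeros
$\lambda_n\to0$. Take $\mu_n:=\mu(\lambda_n)$.
\end{proof}

Now put $g_n:=p_{n,\mu_n}$, $\varphi_n:=w^{\mu_n}$ and $\psi_n:=\psi_{n,\mu_n}$.
Then (\ref{it:sing}) holds. Equation \eqref{eq:key} reads
$g_n\circ\psi_n=\varphi_n\circ g$. Since $\psi_n$ and $\varphi_n$ are
homeomorphisms onto open sets and agree on $A$, this gives (\ref{it:orbit}).

Finally, $\varphi_n\to\id$ and $\psi_{\mu_n}\to\id$ locally uniformly by
Theorem~\ref{thm:AB}(\ref{it:variation}), and so $\psi_n\to\id$ by Claim 1. Fix
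$R>0$. Uniformly for $|z|=R+1$, we have
\[
(g_n-g)(\psi_n(z))=\varphi_n(g(z))-g(\psi_n(z))\longrightarrow0.
\]
For large $n$ the Jordan curve $\psi_n(\partial\D_{R+1})$ surrounds $\D_R$. By the
maximum principle, $g_n\to g$ uniformly on $\D_R$. This proves (\ref{it:conv}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $g$ is a polynomial, take $g_n:=g$. Otherwise apply Theorem~\ref{thm:main} with
$A:=P_g$. Since $S_g\subset P_g$ and $g(P_g)\subset P_g$, properties
(\ref{it:sing}) and (\ref{it:orbit}) give
\[
P_{g_n}=\bigcup_{k\ge0}g_n^{\circ k}(\varphi_n(S_g))
=\bigcup_{k\ge0}\varphi_n(g^{\circ k}(S_g))=\varphi_n(P_g).
\]
So $g_n$ is postcritically finite, and $\varphi_n|P_g$ satisfies all the
conditions of Definition~\ref{def:portrait}. By (\ref{it:conv}), $g_n\to g$
locally uniformly.
\end{proof}

\end{document}
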